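# Connected sums without transportability, and multiple t-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamura, Maesaka and Seki evaluated their multivariable connected sums in terms of multiple polylogarithms, assuming that the variables are "transportable". We remove this hypothesis. When all variables equal 1, we also sharpen their evaluation for every number $n$ of components. For $n\ge3$ we need only a proper subset of their generators, of size bounded independently of $n$. For $n=2$ we show that the sums are rational combinations of multiple $t$-values. Along the way we prove the spanning part of Saha's conjecture on multiple $t$-values.

## 1. Introduction

An *index* is a non-empty tuple $\mathbf k=(k_1,\dots,k_r)$ of positive integers. Its weight is $\operatorname{wt}\mathbf k=\sum k_i$, and it is *admissible* if $k_r\ge2$. For variables in the closed unit disc put

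$$\operatorname{Li}_{\mathbf k}(\mathbf z)=\sum_{0=m_0<m_1<\dots<m_r}\ \prod_{i=1}^r\frac{z_i^{m_i-m_{i-1}}}{m_i^{k_i}},\qquad 
h_{\mathbf w,\mathbf l}(N)=N\sum_{0=q_0<q_1\le\dots\le q_s=N}\ \prod_{i=1}^s\frac{w_i^{q_i-q_{i-1}}}{q_i^{l_i}} .$$

Let $c_{\mathbf z,\mathbf k}(m)$ be the part of the first series with $m_r=m$. For $n\ge2$, the *multivariable connected sum* of [KMS] is

$$Z_n=\sum_{m_1,\dots,m_n\ge1}\frac{m_1!\cdots m_n!}{(m_1+\dots+m_n)!}\;h_{\mathbf w,\mathbf l}(m_1+\dots+m_n)\prod_{j=1}^n c_{\mathbf z_j,\mathbf k_j}(m_j).$$

It converges absolutely [KMS, Proposition 2.1]. We call $W=\sum_j\operatorname{wt}\mathbf k_j+\operatorname{wt}\mathbf l-1$ its weight. When all variables equal 1, it is written $Z_n(\mathbf k_1;\dots;\mathbf k_n\mid\mathbf l)$. The Fibonacci numbers are normalized by $F_1=F_2=1$.

### Previous results

To my knowledge, the best evaluations of these sums are those of Kawamura, Maesaka and Seki.

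* **(K1)** [KMS, Theorems 1.3 and 5.2]. If the variables are *transportable*, then $Z_n$ is an explicit $\mathbb Z$-linear combination of absolutely convergent multiple polylogarithms. The hypothesis is restrictive. Already for $\mathbf w=\mathbf l=(1)$, it forces every entry of all but one of the $\mathbf z_j$ to equal $1$ or to have real part at most $1/2$.
* **(K2)** [KMS, Theorem 1.1]. The sum $Z_n(\mathbf k_1;\dots;\mathbf k_n\mid\mathbf l)$ is a $\mathbb Z$-linear combination of values $\operatorname{Li}_{\mathbf k}(1/c_1,\dots,1/c_r)$, with $\mathbf k$ admissible of weight $W$, $c_1=1$ and $c_i\in\{1,\dots,n\}$. There are $(n+1)^{W-2}$ such pairs $(\mathbf k,\mathbf c)$.

Their results show that $Z_2(\mathbf k_1;\mathbf k_2\mid\mathbf l)$ and $Z_3(\mathbf k_1;\mathbf k_2;\mathbf k_3\mid1)$ are combinations of alternating multiple zeta values. By [DG], those of weight $W$ therefore span a space of dimension at most $F_{W+1}$.

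For admissible $\mathbf k$, Hoffman's multiple $t$-value is

$$t(\mathbf k)=\sum_{0<m_1<\dots<m_r,\ m_i\text{ odd}}m_1^{-k_1}\cdots m_r^{-k_r}.$$

Hoffman [Ho] conjectured that those of weight $W\ge2$ span a space of dimension $F_W$. Saha [Sa] conjectured that a basis is indexed by the $F_W$ elements of

$$S_W=\{(k_1,\dots,k_{r-1},k_r+1):\ k_i\in\{1,2\},\ k_1+\dots+k_r=W-1\}.$$

Charlton [Ch] proved that the corresponding motivic values are linearly independent. I know of no earlier proof that they span.

### New results

**Theorem A.** *Let the variables be arbitrary points of the closed unit disc, let $K$ be the field they generate, and let $0<\rho<1$. Then $Z_n$ is a $\mathbb Z$-linear combination of series $\operatorname{Li}_{\mathbf k}(y_1,\dots,y_r)$ of weight $W$ with $y_i\in K$ and $|y_i|<\rho$. The combination is given explicitly by (3.3).*

Call a sequence $(c_1,\dots,c_r)$ of positive integers *slow* if $c_1=1$ and, for some $m\ge 1$, we have $|c_{i+1}-c_i|\le1$ for $i<m$ and $c_i=1$ for $i>m$.

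**Theorem B.** *In (K2), only the pairs $(\mathbf k,\mathbf c)$ with $\mathbf c$ slow are needed. They form a proper subset for every $n\ge3$, and there are fewer than $2\cdot4^{W-2}$ of them for every $n$.*

**Theorem C.** *Every $Z_2(\mathbf k_1;\mathbf k_2\mid\mathbf l)$ and every $Z_3(\mathbf k_1;\mathbf k_2;\mathbf k_3\mid1)$ of weight $W$ is a $\mathbb Q$-linear combination of the $t(\mathbf k)$ with $\mathbf k\in S_W$. Thus these sums together span a space of dimension at most $F_W$.*

For example, the known value $Z_3(1;1;1\mid1)=\frac{13}4\zeta(3)-\frac{\pi^2}2\log2$ equals $\frac{12}7t(3)-4t(1,2)$. The proof of Theorem C uses the following result.

**Theorem D.** *For $W\ge2$, the motivic values $t^{\mathfrak m}(\mathbf k)$ with $\mathbf k\in S_W$ form a basis of the span of the admissible motivic multiple $t$-values of weight $W$. Hence the $t(\mathbf k)$ with $\mathbf k\in S_W$ span all real multiple $t$-values of weight $W$, and Hoffman's conjectured dimension is an upper bound.*

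Theorems A and B are elementary and effective. Theorems C and D use motivic results of Deligne, Goncharov and Charlton, stated in §5. No linear independence of real numbers is claimed.

Several ideas come from earlier work. Identity (2.2) is a form of the shuffle property of Écalle's hyperlogarithmic resurgence monomials, and Lemma 6.1 was suggested by his alternality relations; see [Sz]. The subdivision in §3 is in the spirit of the Hölder convolution of [BBBL]. Lemma 4.1 is a variant of the integral–series identity of [KY], and (4.2) is the transport relation of [KMS].

## 2. A differential system for connected sums

Write $g[N]$ for the coefficient of $x^N$ in a power series $g$. For words of complex numbers with non-zero first letter, define

$$I(\varnothing;x)=1,\qquad I(\mathbf a\,b;x)=\int_0^x I(\mathbf a;y)\frac{dy}{y-b}.$$

Operations on words are extended linearly, and $0^k$ denotes $k$ zeros. Termwise integration gives

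$$I(z_1^{-1},0^{k_1-1},\dots,z_r^{-1},0^{k_r-1};x)=(-1)^r\operatorname{Li}_{\mathbf k}(x\mathbf z)=(-1)^r\sum_m c_{\mathbf z,\mathbf k}(m)x^m.\tag{2.1}$$

If $w_1$ or an entry of some $\mathbf z_j$ vanishes, then $Z_n=0$. We exclude these cases.

Let $\mathbf a^{(j)}=(a^{(j)}_1,a^{(j)}_2,\dots)$ be the word attached to $(\mathbf z_j,\mathbf k_j)$ in (2.1). Put $a_0^{(j)}=0$ and $f^{(j)}_p(x)=I(a^{(j)}_1,\dots,a^{(j)}_p;x)$.

The Duhamel product of power series is defined by

$$x^m\circledast x^{m'}=\frac{m!\,m'!}{(m+m')!}\,x^{m+m'}.$$

It is commutative and associative, with unit $1$. One checks on monomials that $x\,d/dx$ is a derivation for $\circledast$, and that $(f\circledast g)'=f'\circledast g$ whenever $f(0)=0$.

For a lattice point $P=(p_1,\dots,p_n)$ with $0\le p_j\le\operatorname{wt}\mathbf k_j$, put

$$f_P=f^{(1)}_{p_1}\circledast\dots\circledast f^{(n)}_{p_n},\qquad \sigma_P=\sum_ja^{(j)}_{p_j},\qquad |P|=\sum_jp_j.$$

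Let $e_j$ be the unit vectors. Sums involving $P-e_j$ always run over the $j$ with $p_j>0$. For $p>0$ we have $(x-a^{(j)}_p)(f^{(j)}_p)'=f^{(j)}_{p-1}$. The two rules above therefore give

$$(x-\sigma_P)f_P'=\sum_j f_{P-e_j}\qquad(P\ne0).\tag{2.2}$$

Next put $(u_0,\dots,u_L)=(w_1,0^{l_1-1},\dots,w_s,0^{l_s-1})$. For $N\ge0$, with $0^0=1$, define

$$h_{-1}(N)=0,\qquad h_0(N)=u_0^N,\qquad h_i(N)=\sum_{q=1}^N u_i^{N-q}\,\frac{h_{i-1}(q)}q\quad(1\le i\le L).$$

Then $h_L(N)=h_{\mathbf w,\mathbf l}(N)$ for $N\ge1$. Set

$$Y_{P,i}(x)=\sum_{N\ge0}f_P[N]\,h_i(N)\,x^N .$$

For $m,N\ge1$ we have

$$|c_{\mathbf z,\mathbf k}(m)|\le(1+\log m)^{r-1}m^{-k_r},\qquad |h_i(N)|\le(1+\log N)^i .$$

Hence every $Y_{P,i}$ is holomorphic in $|x|<1$. Let $P^*=(\operatorname{wt}\mathbf k_1,\dots,\operatorname{wt}\mathbf k_n)$, and let $d$ be the total number of entries of $\mathbf k_1,\dots,\mathbf k_n$. By Abel's theorem,

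$$Z_n=(-1)^d\lim_{x\to1^-}Y_{P^*,L}(x).\tag{2.3}$$

**Proposition 2.1.** *Let $P\neq0$ and $0\le i\le L$. Put $E(x)=\sum_{N\ge0}(N+1)f_P[N+1]\,h_i(N)\,x^N$. Then*

$$\sum_jY_{P-e_j,i}-Y_{P,i-1}=(u_ix-\sigma_P)E,\tag{2.4}$$

$$Y_{P,i}'=\frac{Y_{P,i-1}}x+\frac{u_i}{u_ix-\sigma_P}\Big(\sum_jY_{P-e_j,i}-Y_{P,i-1}\Big),\tag{2.5}$$

*where the last term of (2.5) is omitted if $u_i=0$.*

*Proof.* Multiply the coefficient of $x^N$ in (2.2) by $h_i(N)x^N$ and sum. This gives

$$xY'_{P,i}-\sigma_PE=\sum_jY_{P-e_j,i}.$$

For $N\ge1$ we have $h_i(N)-u_ih_i(N-1)=h_{i-1}(N)/N$. Multiply by $Nf_P[N]x^N$ and sum, using $f_P[0]=0$. This gives

$$xY'_{P,i}-u_ixE=Y_{P,i-1}.$$

The difference of the two equations is (2.4). Substituting (2.4) into the second gives (2.5). ∎

The fundamental identity of [KMS] is the limit $x\to1$ of (2.4) under the constraint $\sigma_P=u_i$. Equation (2.5) needs no constraint, and this is what allows us to drop transportability.

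For later use, [KMS, Lemma 2.3] states that for $m\ge2$

$$\sum_{a_1+\dots+a_m=N,\ a_i\ge1}\frac{(a_1-1)!\cdots(a_m-1)!}{N!}=O(N^{-2}).$$

Together with the bound on $c_{\mathbf z,\mathbf k}$, this gives

$$f_P[N]=O(N^{-3/2})\quad\text{if $P$ has at least two non-zero coordinates.}\tag{2.6}$$

## 3. Proof of Theorem A

Note that $Y_{0,0}=1$ and $Y_{0,i}=0$ for $i\geq1$. Let $Y$ be the column vector consisting of $Y_{0,0}$ and all $Y_{P,i}$ with $P\ne0$ and $0\le i\le L$. Give the position $(P,i)$ the degree $|P|+i$. Then $Y(0)$ is the unit vector in position $(0,0)$, and (2.5) reads

$$Y'=\sum_{b\in\Sigma}\frac{R_b}{x-b}\,Y,\qquad \Sigma=\{0\}\cup\{\sigma_P/u_i:\ u_i\ne0\}\subset K.\tag{3.1}$$

The $R_b$ are integer matrices whose $(\alpha,\beta)$ entry vanishes unless $\deg\alpha=\deg\beta+1$. Any product of more than $W$ of them is zero. Points of $\Sigma$ may lie on $[0,1]$, so we work with local solutions.

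Fix $p\in[0,1]$. Put $R_p=0$ if $p\notin\Sigma$, and let $\delta(p)$ be the distance from $p$ to $\Sigma\setminus\{p\}$. Define operators on matrices by

$$D_b(X)=R_bX\quad(b\ne p),\qquad D_p(X)=R_pX-XR_p.$$

For $|x-p|<\delta(p)$ put

$$M_p(x)=\mathbf 1+\sum_{k=1}^W\ \sum_{\substack{b_1,\dots,b_k\in\Sigma\\ b_1\ne p}}I(b_1-p,\dots,b_k-p;\,x-p)\;D_{b_k}\cdots D_{b_1}(\mathbf 1).\tag{3.2}$$

This matrix is holomorphic and unipotent, and $M_p(p)=\mathbf 1$. Since $D_p(\mathbf 1)=0$, differentiation gives

$$M_p'=\sum_{b\in\Sigma}\frac{R_bM_p}{x-b}-\frac{M_pR_p}{x-p}.$$

Hence $U_p=M_p^{-1}Y$ satisfies $(x-p)U_p'=R_pU_p$ on the convex region where $|x|<1$ and $|x-p|<\delta(p)$.

Suppose $p<1$. Then $U_p$ is holomorphic at $p$, and its $m$-th Taylor coefficient there is killed by $m-R_p$. As $R_p$ is nilpotent, $U_p$ is constant. Thus

$$Y(x)=M_p(x)Y(p).$$

Suppose $p=1$. Then $U_1$ is a polynomial in $\log(1-x)$. Since $M_1(x)=\mathbf 1+O(1-x)$, we have $Y=U_1+o(1)$ as $x\to1^-$. By (2.3), the $(P^*,L)$ component of $U_1$ has a finite limit. It is therefore constant, and equal to $(-1)^dZ_n$.

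Now consider the relatively open intervals

$$J_p=\{x\in[0,1]:|x-p|<\rho\,\delta(p)\},\qquad p\in[0,1]\cap(\mathbb Q\cup\Sigma).$$

They cover $[0,1]$: a point of $\Sigma$ lies in its own interval, and any other point lies in $J_p$ for all sufficiently close rational $p$. By connectedness, there are distinct centres $p_0=0,p_1,\dots,p_m=1$ and rational numbers $x_\nu\in J_{p_{\nu-1}}\cap J_{p_\nu}\cap(0,1)$. The two cases above give

$$Z_n=(-1)^d\Big[M_{p_m}(x_m)^{-1}M_{p_{m-1}}(x_m)\cdots M_{p_1}(x_1)^{-1}M_{p_0}(x_1)\Big]_{(P^*,L),(0,0)}.\tag{3.3}$$

For $k\ge1$, let $\Lambda_k$ be the $\mathbb Z$-span of the multiple polylogarithms of weight $k$ whose arguments lie in $K$ and have modulus less than $\rho$. Put $\Lambda_k=0$ for $k\le0$. The shuffle product gives $\Lambda_k\Lambda_{k'}\subset\Lambda_{k+k'}$.

Consequently the matrices $\mathbf 1+X$ with $X_{\alpha\beta}\in\Lambda_{\deg\alpha-\deg\beta}$ form a group, the inverse being the finite sum $\sum_j(-X)^j$. By (2.1), the arguments occurring in $M_p(x)$ are the numbers $(x-p)/(b-p)$ with $b\in\Sigma\setminus\{p\}$. So every factor in (3.3) belongs to this group. Since $(P^*,L)$ has degree $W$, we conclude that $Z_n\in\Lambda_W$. ∎

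## 4. Proof of Theorem B

From now on all variables equal 1. The words $\mathbf a^{(j)}$ and $(u_0,\dots,u_L)$ then have letters in $\{0,1\}$ and begin with $1$.

For a word $\mathbf v=(v_1,\dots,v_k)$ of integers, let $I(\mathbf v)$ be the iterated integral from $0$ to $1$, shuffle-regularized by $I(0)=I(1)=0$. Put $\mathbf v^\dagger=(1-v_k,\dots,1-v_1)$. We use three standard properties.

* **(R1)** If $v_1\ne0$, then as $x\to1$ off $[1,\infty)$,
$$I(\mathbf v;x)=\sum_{\mathbf v=\mathbf v'1^m}I(\mathbf v')\frac{\log^m(1-x)}{m!}+O(|1-x|^{1/2}).$$
* **(R2)** $I(\mathbf v)=(-1)^kI(\mathbf v^\dagger)$.
* **(R3)** For $b\neq0$, the value $I(0^j\,b\,\mathbf v)$ is $(-1)^j$ times the sum of $I(b\,\mathbf v')$ over all shuffles $\mathbf v'$ of $0^j$ and $\mathbf v$, with multiplicity.

By (R2) and (R3), the value of a non-empty word in $\{0,1\}$ is a $\mathbb Z$-combination of multiple zeta values.

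**Lemma 4.1.** *Let $\xi$ be a $\mathbb Z$-combination of non-empty integer words with non-zero first letter, and let $g(x)=I(\xi;x)$. Suppose that $g[N]=O(N^{-3/2})$ or that $u_i=0$. Then*

$$\sum_Ng[N]h_i(N)=\sum_{0\le\nu\le i,\ u_\nu=1}\mu_\nu\,I(\xi\,u_iu_{i-1}\cdots u_{\nu+1}).\tag{4.1}$$

*The series converges absolutely, $\mu_0=1$, and each $\mu_\nu$ with $\nu>0$ is a $\mathbb Z$-combination of multiple zeta values of weight $\nu$.*

*Proof.* Put $g_i=g$ and

$$g_{\nu-1}(x)=\int_0^x\frac{g_\nu(y)-g_\nu(u_\nu)}{y-u_\nu}\,dy,\qquad\text{so that}\qquad g_{\nu-1}[q]=\frac1q\sum_{N\ge q}u_\nu^{N-q}g_\nu[N].$$

We always have $g[N]=O(N^{-1/2})$. Under either hypothesis, induction therefore gives $g_\nu[N]=O(N^{-3/2})$ for all $\nu<i$. Interchanging absolutely convergent sums shows that $\sum_Ng_\nu[N]h_\nu(N)$ is independent of $\nu$. Hence the left side of (4.1) is $g_0(1)$.

Since every $g_\nu$ vanishes at $0$, descending induction gives

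$$g_\nu(x)=I(\xi\,u_i\cdots u_{\nu+1};x)-\sum_{\nu<\kappa\le i,\ u_\kappa=1}g_\kappa(1)\,I(u_\kappa\cdots u_{\nu+1};x).$$

For each $\nu$ with $u_\nu=1$, take constant terms at $x=1$ using (R1). This gives a unitriangular system for the numbers $g_\nu(1)$. Its coefficients $I(u_\kappa\cdots u_{\nu+1})$ are $\mathbb Z$-combinations of multiple zeta values of weight $\kappa-\nu$. Solving for $g_0(1)$ gives (4.1). ∎

*Proof of Theorem B.* In this proof $P$ refers to the first $n-1$ words only. For a non-empty integer word $\mathbf v$ with first letter $1$, put

$$T(P,i;\mathbf v)=\sum_N\big(f_P\circledast I(\mathbf v;\cdot)\big)[N]\,h_i(N).$$

For $P\ne0$, $i\ge 0$ and $b=u_i-\sigma_P$, we claim that

$$T(P,i;\mathbf v)=T(P,i-1;\mathbf v b)-\sum_jT(P-e_j,i;\mathbf v b).\tag{4.2}$$

The series with non-zero first argument converge absolutely by (2.6). A zero first argument occurs only if $P=e_j$. Then $b=u_i-1$, so $b=0$ or $u_i=0$, and Lemma 4.1 applies.

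Now use (2.4) with $n$-th word $\mathbf vb$. Its right side is $u_i(x-1)E(x)$. By (2.6) the coefficients of $E$ tend to $0$, so this expression tends to $0$ as $x\to1^-$. This proves (4.2).

Iterate (4.2), starting from $\mathbf v=\mathbf a^{(n)}$ and discarding the zero terms with $i=-1$. This writes $Z_n$ as a signed sum of terms $T(0,i;\mathbf a^{(n)}b_1\cdots b_m)$. Each step lowers exactly one coordinate of $(P,i)$, so

$$1-n\le b_\kappa\le1,\qquad |b_{\kappa+1}-b_\kappa|\le1,\qquad b_m=u_i-1.$$

Lemma 4.1 turns each term into a sum of products

$$\mu_\nu\, I(\mathbf a^{(n)}b_1\cdots b_m\,u_i\cdots u_{\nu+1}),\qquad u_\nu=1.$$

By (R2), this integral is $\pm I(\mathbf y\,\mathbf d)$, where:

* $\mathbf d=(\mathbf a^{(n)})^\dagger$ is a word in $\{0,1\}$ ending in $0$;
* $\mathbf y$ has letters in $\{0,\dots,n\}$ and contains the non-zero letter $1-b_m$;
* consecutive letters of the word $0\,\mathbf y$ differ by at most $1$.

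It follows that the non-zero letters of $\mathbf y\mathbf d$ form a slow sequence. Removing leading zeros by (R3) preserves this sequence and the final letter $0$. By (2.1), the integral is thus a $\mathbb Z$-combination of admissible values $\operatorname{Li}_{\mathbf k}(1/c_1,\dots,1/c_r)$ with $\mathbf c$ slow and $c_i\le n$.

To multiply by $\mu_\nu$, interleave the summation variables. A new variable between $m_{i-1}$ and $m_i$ repeats $c_i$. A new variable after $m_r$ appends a $1$ to $\mathbf c$. A coincidence of variables raises an exponent. These operations preserve slowness, and a product of admissible series gives admissible series. This proves the first assertion.

For $n\ge3$ we have $W\ge3$, and the sequence $(1,3)$ is allowed in (K2) but is not slow. So the subset is proper.

To count, encode $(\mathbf k,\mathbf c)$ as the word $c_10^{k_1-1}\cdots c_r0^{k_r-1}$. It has length $W$, starts with $1$ and ends with $0$. Let $m$ be the position of its last letter $\ge2$, or $m=1$ if there is none. Each of the positions $2,\dots,m$ allows at most four letters, and each later position at most two. The number of words is at most

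$$\sum_{m=1}^{W-1}4^{m-1}2^{W-1-m}<2\cdot4^{W-2}.\qquad∎$$

## 5. Proof of Theorem D

### Motivic background

We use the following results of Deligne and Goncharov [DG, Go, De], in Brown's formalism as presented in [Gl, §§2–3].

There is a graded $\mathbb Q$-algebra $\mathcal H$ of motivic alternating multiple zeta values. Its piece $\mathcal H_k$ is spanned by elements $I^{\mathfrak m}(\mathbf v)$ with $\mathbf v\in\{0,\pm1\}^k$. There is a ring homomorphism $\operatorname{per}:\mathcal H\to\mathbb R$ with $\operatorname{per}I^{\mathfrak m}(\mathbf v)=I(\mathbf v)$. The quotient $\mathcal A=\mathcal H/\zeta^{\mathfrak m}(2)\mathcal H$ is a connected graded Hopf algebra, and

$$\dim\mathcal H_k=F_{k+1},\qquad\dim\mathcal A_k=F_k\qquad(k\ge1).\tag{5.1}$$

For $a,b\in\{0,\pm1\}$ there are elements $I^{\mathfrak a}(a;\mathbf v;b)\in\mathcal A_k$, and $I^{\mathfrak a}(0;\mathbf v;1)$ is the class of $I^{\mathfrak m}(\mathbf v)$. They equal $1$ for the empty word and satisfy the following rules.

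* *Loops:* $I^{\mathfrak a}(a;\mathbf v;a)=0$ if $\mathbf v\ne\varnothing$.
* *Reversal:* $I^{\mathfrak a}(a;v_1\cdots v_k;b)=(-1)^kI^{\mathfrak a}(b;v_k\cdots v_1;a)$.
* *Sign change:* $I^{\mathfrak a}(a;\mathbf v;b)=I^{\mathfrak a}(-a;-\mathbf v;-b)$, where $-\mathbf v$ is obtained by negating every letter.
* *Composition:* $I^{\mathfrak a}(a;\mathbf v;b)=\sum_{\mathbf v=\mathbf v'\mathbf v''}I^{\mathfrak a}(a;\mathbf v';0)\,I^{\mathfrak a}(0;\mathbf v'';b)$.

We have $I^{\mathfrak a}(0;0;1)=I^{\mathfrak a}(0;1;1)=0$ and $\mathcal A_1=\mathbb Q\ell$, where $\ell=I^{\mathfrak a}(0;-1;1)$ is the class of the motivic $\log2$.

Define $\partial:\mathcal A_k\to\mathcal A_{k-1}$ by letting $\partial y\otimes\ell$ be the component of the coproduct $\Delta y$ in $\mathcal A_{k-1}\otimes\mathcal A_1$. This component of Goncharov's coproduct formula reads

$$\partial I^{\mathfrak a}(a;\mathbf v;b)\otimes\ell=\sum_{j=1}^kI^{\mathfrak a}(a;v_1\cdots v_{j-1};v_j)\,I^{\mathfrak a}(v_j;v_{j+1}\cdots v_k;b)\otimes I^{\mathfrak a}(a;v_j;b).\tag{5.2}$$

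Since $\Delta$ is multiplicative, $\partial$ is a derivation, and $\partial\ell=1$. It differs from the usual operator $D_1$, which takes the weight-one part of the other tensor factor.

The motivic $t$-values are

$$t^{\mathfrak m}(\mathbf k)=\Big(-\frac12\Big)^r\sum_{\epsilon\in\{\pm1\}^r}\epsilon_1\,I^{\mathfrak m}(\epsilon_1,0^{k_1-1},\dots,\epsilon_r,0^{k_r-1}).\tag{5.3}$$

They have period $t(\mathbf k)$. Charlton's theorem [Ch, Theorem 1.2] states that the $t^{\mathfrak m}(\mathbf k)$ with $\mathbf k\in S_W$ are linearly independent.

### The kernel of ∂

Let $V\subset\mathcal H$ be the preimage of $\ker\partial\subset\mathcal A$. It is a graded subalgebra. For $(a,b)=(0,1)$, only the letters $v_j=-1$ contribute to (5.2). Hence $V$ contains all motivic multiple zeta values.

**Proposition 5.1.** *For $W\ge2$, the space $V_W$ has dimension $F_W$ and contains $t^{\mathfrak m}(\mathbf k)$ for every admissible $\mathbf k$ of weight $W$.*

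*Proof.* The map $\partial$ is surjective, because every $y\in\mathcal A$ satisfies

$$y=\partial\sum_{j\ge0}\frac{(-1)^j\ell^{j+1}}{(j+1)!}\,\partial^jy .$$

By (5.1), $\dim V_W=F_{W+1}-F_{W-1}=F_W$.

Apply (5.2) to (5.3). Fix $j$ and the signs $\epsilon_1,\dots,\epsilon_j$, with $\epsilon_j=-1$. The contribution of this letter contains the factor

$$\sum_{\epsilon_{j+1},\dots,\epsilon_r}I^{\mathfrak a}(-1;\mathbf v_\epsilon;1),\qquad \mathbf v_\epsilon=(0^{k_j-1},\epsilon_{j+1},0^{k_{j+1}-1},\dots,\epsilon_r,0^{k_r-1}).$$

By composition and sign change, this factor equals

$$\sum_{\epsilon_{j+1},\dots,\epsilon_r}\ \sum_{\mathbf v_\epsilon=\mathbf v'\mathbf v''}I^{\mathfrak a}(1;-\mathbf v';0)\,I^{\mathfrak a}(0;\mathbf v'';1).$$

For each position of the cut, negate the summation signs that occur in $\mathbf v'$. This replaces $-\mathbf v'$ by $\mathbf v'$ and leaves $\mathbf v''$ unchanged. By composition, the factor becomes $\sum_\epsilon I^{\mathfrak a}(1;\mathbf v_\epsilon;1)$. Since $k_r\ge2$, the word $\mathbf v_\epsilon$ is non-empty, so the factor is zero. ∎

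By Charlton's theorem, the $F_W$ elements $t^{\mathfrak m}(\mathbf k)$ with $\mathbf k\in S_W$ are therefore a basis of $V_W$. As $V_W$ contains every admissible $t^{\mathfrak m}(\mathbf k)$ of weight $W$, Theorem D follows. We have also shown that

$$\operatorname{per}V_W=\sum_{\mathbf k\in S_W}\mathbb Q\,t(\mathbf k).\tag{5.4}$$

## 6. Proof of Theorem C

Use the lattice of the two words $\mathbf a^{(1)},\mathbf a^{(2)}$, so that $\sigma_P\in\{0,1,2\}$. Let $\xi_P$ be the sum of the words $(\sigma_{P_1},\dots,\sigma_{P_{|P|}})$ over all lattice paths $0=P_0,P_1,\dots,P_{|P|}=P$ with steps $e_1,e_2$. For $P\ne0$, all these words begin with $1$, and we put $\eta_P=\sum_j\xi_{P-e_j}$. By (2.2),

$$f_P=I(\xi_P;x),\qquad (x-\sigma_P)f_P'=I(\eta_P;x).$$

For each $P$ with $\sigma_P=2$, define

$$X_P=I^{\mathfrak a}(-1;\eta_P^\dagger;1)\in\mathcal A_{|P|-1}.$$

These elements will control the action of $\partial$ on connected sums.

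**Lemma 6.1.** *Each $X_P$ has a lift to $\mathcal H_{|P|-1}$ whose period is zero.*

*Proof.* Put $k=|P|-1$. Let $\mathcal Z_m=\operatorname{per}\mathcal H_m$, with $\mathcal Z_m=0$ for $m<0$, and let $\mathcal P_m=\mathcal Z_m+\pi\mathrm i\,\mathcal Z_{m-1}$. Then $\mathcal P_m\mathcal P_{m'}\subset\mathcal P_{m+m'}$. Say that a polynomial has *weight $m$* if, for every $j$, its coefficient of degree $j$ lies in $\mathcal P_{m-j}$.

*Step 1: reduction to an asymptotic statement.* Continue $G(x)=I(\eta_P;x)$ to the upper half-plane. As $x\to2$, it equals a polynomial in $\log(2-x)$ plus $o(1)$. Let $\gamma$ be the constant term of this polynomial.

Decompose the path into $(0,1)$, a small half-turn above $1$, and $(1,2)$. Path composition gives

$$\gamma=\sum_{\eta_P=\mathbf v'1^j\mathbf v''}I(\mathbf v')\,\frac{(-\pi\mathrm i)^j}{j!}\,I(\mathbf v''-1).$$

The sum runs over the factorizations of the words of $\eta_P$, with multiplicity, and $\mathbf v''-1$ means that $1$ is subtracted from every letter.

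Let $\gamma_0$ be the part with $j=0$. It is real. By (R2), $\gamma-\gamma_0\in\pi\mathrm i\,\mathcal P_{k-1}$. Composition, reversal and sign change show that

$$\sum_{\eta_P=\mathbf v'\mathbf v''}(-1)^{\operatorname{length}(\mathbf v'')}\,I^{\mathfrak m}(\mathbf v''-1)\,I^{\mathfrak m}\big((\mathbf v')^\dagger\big)$$

is a lift of $X_P$. By (R2), its period is $(-1)^k\gamma_0$.

It now suffices to prove that $\gamma\in\pi\mathrm i\,\mathcal P_{k-1}$. Indeed, this gives

$$\gamma_0\in\mathbb R\cap\pi\mathrm i\,\mathcal P_{k-1}=\pi^2\mathcal Z_{k-2},$$

and we can then correct the lift by an element of $\zeta^{\mathfrak m}(2)\mathcal H_{k-2}$.

*Step 2: the behaviour of $G$ at $2$.* Since $\sigma_P=2$, we have $a^{(1)}_{p_1}=a^{(2)}_{p_2}=1$. Put $\varphi_j=f^{(j)}_{p_j-1}$, so that $(f^{(j)}_{p_j})'=\varphi_j/(x-1)$. Euler's beta integral gives

$$G(x)=(x-2)f_P'(x)=(x-2)\int_0^x\frac{\varphi_1(s)\,\varphi_2(x-s)}{(s-1)(x-s-1)}\,ds.\tag{6.1}$$

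This holds near $0$, and hence on the star-shaped domain $\mathbb C\setminus[1,\infty)$.

In the upper half-plane, $\log(1-s)=\log(\mathrm i(1-s))-\pi\mathrm i/2$. By (R1), there are polynomials $Q_j$ of weight $p_j-1$ such that

$$\varphi_j(s)=Q_j\big(\log(\mathrm i(1-s))\big)+O(|s-1|^{1/2})\qquad(\operatorname{Im}s>0,\ |s-1|\le2).$$

The estimate is uniform because $\varphi_j$ is bounded in this region away from $1$.

Take $x=2+2\mathrm i\varepsilon$ with $\varepsilon\to0^+$. Deform the path in (6.1), within the strip $0<\operatorname{Im}s<2\varepsilon$, to the polygon

$$0\to\mathrm i\varepsilon\to2+\mathrm i\varepsilon\to x.$$

The vertical pieces contribute $O(\varepsilon^2)$ to $G(x)$. On the horizontal piece write $s=1+y+\mathrm i\varepsilon$ with $|y|\le1$. The denominator is then $-(y^2+\varepsilon^2)$. Replacing the $\varphi_j$ by the $Q_j$ changes $G(x)$ by

$$O\Big(\varepsilon\int_{\mathbb R}(y^2+\varepsilon^2)^{-7/8}dy\Big)=O(\varepsilon^{1/4}).$$

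Extending the resulting integral to all real $y$ costs $O(\varepsilon)$. Therefore

$$G(2+2\mathrm i\varepsilon)=-2\mathrm i\int_{\mathbb R}Q_1\big(\log(\varepsilon-\mathrm iy)\big)\,Q_2\big(\log(\varepsilon+\mathrm iy)\big)\frac{\varepsilon\,dy}{\varepsilon^2+y^2}+o(1).$$

*Step 3: evaluation.* For $\alpha,\beta$ near $0$, Cauchy's beta integral [DLMF, 5.12.8] gives

$$\int_{\mathbb R}(\varepsilon-\mathrm iy)^\alpha(\varepsilon+\mathrm iy)^\beta\frac{\varepsilon\,dy}{\varepsilon^2+y^2}=\pi\,(2\varepsilon)^{\alpha+\beta}\frac{\Gamma(1-\alpha-\beta)}{\Gamma(1-\alpha)\Gamma(1-\beta)}.$$

The gamma quotient equals

$$\exp\sum_{m\ge2}\frac{\zeta(m)}m\big((\alpha+\beta)^m-\alpha^m-\beta^m\big),$$

so its Taylor coefficients of total degree $m$ lie in $\mathcal Z_m$. Differentiating at $\alpha=\beta=0$, we obtain

$$G(2+2\mathrm i\varepsilon)=\pi\mathrm i\,Q(\log2\varepsilon)+o(1),$$

where $Q$ is a polynomial of weight $p_1+p_2-2=k-1$. Finally, $\log2\varepsilon=\log(2-x)+\pi\mathrm i/2$. Hence $\gamma=\pi\mathrm i\,Q(\pi\mathrm i/2)\in\pi\mathrm i\,\mathcal P_{k-1}$. ∎

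**Proposition 6.2.** *Let $\xi=\xi_{P^*}$, and let $\mathbf d$ be a possibly empty word in $\{0,1\}$. Then $I(\xi\,\mathbf d)\in\operatorname{per}V_m$, where $m$ is the length of the words in $\xi\,\mathbf d$.*

*Proof.* Let $\mathcal J\subset\mathcal A$ be the ideal generated by the $X_P$. We first show that $\partial\mathcal J\subset\mathcal J$.

The rules of §5 give $I^{\mathfrak a}(-1;v;1)=-v\ell$ for $v\in\{0,\pm1\}$. By the loop rule, in (5.2) with $(a,b)=(-1,1)$, only a first letter $-1$ or a last letter $1$ can contribute. Every word of $\eta_P^\dagger$ ends in $0$. Hence

$$\partial X_P=\sum_{j:\ \sigma_{P-e_j}=2}X_{P-e_j},$$

and $\mathcal J$ is stable under the derivation $\partial$.

Now let $y=I^{\mathfrak a}(0;\mathbf d^\dagger\xi^\dagger;1)$. Only the letters $-1$ contribute to $\partial y$. Such a letter corresponds to a point $P$ of a lattice path with $\sigma_P=2$. The letters to its right come from the part of the path before $P$. That part can be chosen independently of the part after $P$, and summing over it produces the factor $X_P$ in (5.2). So $\partial y\in\mathcal J$, and therefore $\partial^jy\in\mathcal J$ for all $j\ge1$.

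The element

$$y_0=\sum_{j\ge0}\frac{(-\ell)^j}{j!}\,\partial^jy$$

satisfies $\partial y_0=0$. By the previous paragraph, $y_0=y+\sum_PX_Py_P$ for suitable homogeneous $y_P\in\mathcal A$.

Choose lifts $\tilde X_P$ of period zero by Lemma 6.1, and arbitrary homogeneous lifts $\tilde y_P$. Then

$$I^{\mathfrak m}(\mathbf d^\dagger\xi^\dagger)+\sum_P\tilde X_P\,\tilde y_P$$

lifts $y_0$, so it lies in $V_m$. By (R2), its period is $(-1)^mI(\xi\,\mathbf d)$. ∎

*Proof of Theorem C.* By (2.6) and Lemma 4.1,

$$Z_2(\mathbf k_1;\mathbf k_2\mid\mathbf l)=\pm\sum_{u_\nu=1}\mu_\nu\,I(\xi\,u_L\cdots u_{\nu+1}).$$

The graded algebra $V$ contains the motivic multiple zeta values. Proposition 6.2 therefore shows that this sum lies in $\operatorname{per}V_W$.

For $Z_3$ with $\mathbf l=(1)$, iterate (4.2) with $i=0$. Each step appends the letter $1-\sigma_P$ and changes the sign. Every lattice path from $P^*$ down to $0$ occurs exactly once. Thus

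$$Z_3(\mathbf k_1;\mathbf k_2;\mathbf k_3\mid1)=\pm I(\mathbf a^{(3)}\xi^\dagger)=\pm I\big(\xi\,(\mathbf a^{(3)})^\dagger\big).$$

This also lies in $\operatorname{per}V_W$ by Proposition 6.2. In both cases (5.4) completes the proof. ∎

**Remark 6.3.** Theorem C is not expected to hold for the individual generators in (K2). For $W\ge5$, the generator $\operatorname{Li}_{3,W-3}(1,\frac12)$ equals $\pm I(1^{W-4},-1,1,1,0)$. By (5.2), applying $\partial$ to the class of its motivic version gives, up to sign,

$$\frac{\ell^{W-4}}{(W-4)!}\,I^{\mathfrak a}(-1;1,1,0;1)=\frac{\ell^{W-4}}{(W-4)!}\cdot\frac78\,\zeta^{\mathfrak a}(3)\ne0 .$$

If the period map is injective, as conjectured, this generator is not a combination of multiple $t$-values. The target space in Theorem C therefore excludes numbers that (K2) allows.
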